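# Exponentiation of radiative dark-matter bound-state formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When dark-matter particles bind by emitting a charged scalar or a non-Abelian gauge boson, the leading-order cross-section, summed over levels, exceeds the unitarity limit at low velocities however weak the coupling. Resumming the absorptive self-energy removes the violation, but leaves a non-local Schrödinger equation that couples infinitely many levels. We solve this equation at weak coupling, to all orders in the velocity-enhanced parameter that causes the violation. For scalar and vector emission, and uniformly in the angular momentum, we prove that the leading-order capture probability $4y_\ell$ is replaced by $1-e^{-4y_\ell}$. We also obtain the distribution over levels and the total cross-section, which approaches that of a black disc. When bremsstrahlung is open, it depletes the incoming state first and suppresses direct capture exponentially.

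## 1 Introduction

Dark matter coupled to light force carriers can form bound states, which affect its relic density and its signals in haloes [1]. Petraki, Postma and Wiechers [2] derived the amplitudes for radiative bound-state formation (BSF) from Feynman diagrams. They computed capture into the lowest levels at leading order, for neutral mediators, and estimated from unitarity that these results hold for $\alpha\lesssim0.5$.

The method was later extended to the emission of non-Abelian gauge bosons [3] and charged scalars [4]. Such an emission changes the potential between the particles, and a small coupling then no longer ensures unitarity. Let $y_\ell$ be the leading-order partial-wave cross-section, summed over final states, in units of $4\pi(2\ell+1)/k^2$, with $k$ the relative momentum. Unitarity requires $y_\ell\leqslant1/4$, yet $y_\ell$ grows without bound at low velocities. This was found numerically in Ref. [5], and analysed semiclassically in Ref. [6].

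Flores and Petraki showed that resumming the absorptive self-energy of the incoming pair restores unitarity [7], and applied this to scalar emission [8]. Their solution involves a matrix $\mathbb W$ whose indices run over all bound levels. They stress that $\mathbb W$ is important, and Ref. [9] computes it numerically. The simple formula in the middle column of table 1 follows if $\mathbb W$ is dropped.

Here we solve the resummed equation analytically at weak coupling, keeping all of $\mathbb W$. In Sec. 2 we set up the equation for scalar and vector emission. In Sec. 3 we prove the last column of table 1. In Sec. 4 we sum over partial waves, consider specific interactions and include bremsstrahlung. We discuss the scope of the results in Sec. 5, and collect the technical estimates in the appendices.

| | Leading order | Resummed, $\mathbb W$ dropped | This work |
|---|---|---|---|
| Elastic $S_\ell$, Coulomb phase removed | $1-2y_\ell$ | $\dfrac{1-y_\ell}{1+y_\ell}$ | $e^{-2y_\ell}$ |
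| Inelastic probability $P_\ell$ | $4y_\ell$ | $\dfrac{4y_\ell}{(1+y_\ell)^2}$ | $1-e^{-4y_\ell}$ |
| Spectrum $P_\ell(\Omega)$ | $4y_\ell(\Omega)$ | $\dfrac{4y_\ell(\Omega)}{(1+y_\ell)^2}$ | $2e^{-2y_\ell}\sinh 2y_\ell(\Omega)$ |

*Table 1. The argument $\Omega$ selects final states in which the radiated energy is at least $\Omega$ times the initial kinetic energy.*

The physical picture is not ours. In molecular collision theory, a non-local absorptive kernel is commonly approximated by a local width, which gives exponential survival factors [10, 11]. Our contribution is to prove that this becomes exact for the BSF kernel, despite its sharp threshold, its Rydberg tower and the Coulomb singularity, and to derive the resulting cross-sections. Reference [9] also mentions a recent effective-field-theory treatment (its Ref. [29]). We have not been able to consult it, and some overlap is possible.

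## 2 Scattering-state wavefunctions in the presence of radiative transitions

### 2.1 Transition amplitudes

Consider a pair with reduced mass $\mu$ and energy $\mathcal E=\mu v_{\rm rel}^2/2$. Its Hamiltonians before and after the emission are
$$H_{S}=\frac{\mathbf p^2}{2\mu}-\frac{\alpha_{S}}{r},\qquad H_{B}=\frac{\mathbf p^2}{2\mu}-\frac{\alpha_{B}}{r}.$$
We assume $\alpha_B>0$ and $\Delta\alpha\equiv\alpha_B-\alpha_S>0$. The coupling $\alpha_S$ may be positive, negative or zero. The radiated energy, in units of $\mathcal E$, is the operator $\omega=1-H_B/\mathcal E$, and bound states have $\omega>1$.

The leading-order cross-section into an eigenstate $f$ of $H_B$ is
$$\sigma v_{\rm rel}=2\alpha_{\rm rad}\,\mathcal E\,\gamma(\omega_f)\,|\langle f|O|\mathbf k\rangle|^2,\tag{2.1}$$
with $\gamma(\omega)=\omega$ for a massless boson. For scalar emission $O=1$, and $\alpha_{\rm rad}$ is the coupling of Ref. [8].

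For vector emission, $\sigma v_{\rm rel}=\frac43C_R\,\alpha\,(\mathcal E\omega_f)^3|\langle f|\mathbf r|\mathbf k\rangle|^2$, where $C_R$ is a colour factor [5]. Since $\mathbf rH_S-H_B\mathbf r=\Delta\alpha\,\hat{\mathbf r}+\nabla/\mu$, this takes the form (2.1) with
$$\mathbf O=\hat{\mathbf r}+\frac{\nabla}{\mu\Delta\alpha},\qquad \alpha_{\rm rad}=\frac23C_R\,\alpha\,\Delta\alpha^2 .\tag{2.2}$$
We use Eq. (2.2) as the irreducible vertex. Its two terms describe emission from the exchanged boson and from the constituents [3].

The function $\gamma$ also specifies which channels are included:

* Capture only: $\gamma=\omega\,\theta(\omega-1)$.
* Capture and bremsstrahlung above an infrared cutoff $\omega_0<1$: $\gamma=\omega\,\theta(\omega-\omega_0)$.
* Emission of a scalar of mass $\omega_0\mathcal E$: $\gamma=\sqrt{\omega^2-\omega_0^2}\;\theta(\omega-\omega_0)$.

We need only that $\gamma$ is non-decreasing with finitely many jumps, that it vanishes below some $\omega_0>0$, and that $\omega-\gamma$ is non-negative and bounded above $\omega_0$. We write $\Pi=\theta(\omega-\omega_0)$.

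### 2.2 The resummed Schrödinger equation

We define
$$x=\frac{\mathcal E r}{\Delta\alpha},\qquad \epsilon=\frac{v_{\rm rel}}{2\Delta\alpha},\qquad s=\frac{\alpha_S}{\Delta\alpha},\qquad \beta=\frac{\alpha_{\rm rad}}{\epsilon},\qquad \lambda=\epsilon\left(\ell+\tfrac12\right),$$
and $L^2=\epsilon^2\ell(\ell+1)$. On reduced radial wavefunctions,
$$D\equiv1-H_S/\mathcal E=\epsilon^2\partial_x^2+Q,\qquad Q=1+\frac sx-\frac{L^2}{x^2}.$$

Vector emission leads to the channels $\ell+1$ and $\ell-1$, with weights $p_+=(\ell+1)/(2\ell+1)$ and $p_-=\ell/(2\ell+1)$. We set $\nu=\ell+1$ and $\nu=-\ell$ in these channels, and identify a radial function $f$ with the doublet $(\sqrt{p_+}f,\sqrt{p_-}f)$. Then
$$O=1+2\epsilon^2\Big(\partial_x-\frac\nu x\Big),\qquad \omega=D+\frac1x-\frac{2\epsilon^2\nu}{x^2}.\tag{2.3}$$
Direct computation gives
$$\omega\,O=O\,D+M,\qquad M=\frac1x\Big[1+2\epsilon^2\Big(\partial_x+\frac{s-2\nu}{x}\Big)\Big].\tag{2.4}$$
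For scalar emission there is one channel, with $\nu=0$, $O=1$ and $M=1/x$.

The transitions (2.1) generate the absorptive potential $-i\alpha_{\rm rad}\mathcal E\,O^\dagger\gamma(\omega)O$ [7]. The resummed equation is therefore
$$\big(D+i\epsilon A^\dagger A\big)u=0,\qquad A\equiv\sqrt{\beta\gamma(\omega)}\;O.\tag{2.5}$$
Let $\phi_\pm$ be the outgoing and incoming Coulomb waves of unit asymptotic modulus, with phases such that $\phi=(\phi_+-\phi_-)/2i$ is the real regular solution of $D\phi=0$. We require $u$ to be regular, meaning that $u(0)=0$ and $u'$ is locally square-integrable. At infinity we require $u\to(S_\ell\phi_+-\phi_-)/2i$.

With norms taken in $L^2(dx)$, the quantities of table 1 are
$$y_\ell(\Omega)=\|\theta(\omega-\Omega)A\phi\|^2,\qquad P_\ell(\Omega)=4\|\theta(\omega-\Omega)Au\|^2,\tag{2.6}$$
while $y_\ell$ and $P_\ell$ are defined without the $\theta$-function. The capture cross-section is
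$$\sigma_{\rm BSF}=\frac{\pi}{k^2}\sum_\ell(2\ell+1)P_\ell(1).$$

### 2.3 Solution and partial-wave unitarity

We take $\epsilon\leqslant1$ and $\beta\leqslant\beta_{\max}$, where $\beta_{\max}$ is fixed but arbitrarily large. Constants $C$ depend only on $s$, $\gamma$ and $\beta_{\max}$. Appendix A shows that
$$\|\Pi O\|+\|xM^\dagger\Pi\|\leqslant C,\qquad \|\omega\Pi Of\|\leqslant C\big(\|f/x\|+\|Df\|\big).\tag{2.7}$$
Let $\kappa$ be a smooth non-increasing function, equal to 1 below 1 and to 0 above 2, and set $\kappa_X=\kappa(x/X)$. For non-normalisable $f$, $Af$ means $\lim_{X\to\infty}A\kappa_Xf$. By Eq. (2.7), this limit exists for all the functions used below.

For any $a$ in the range of $\Pi$, set $\xi=\sqrt{\beta\gamma}\,\omega^{-1}a$ and $F=M^\dagger\xi$. Equations (2.4) and (2.7) give
$$A^\dagger a=DO^\dagger\xi+F,\qquad \|O^\dagger\xi\|+\|xF\|\leqslant C\|a\|.$$
The regular solution of $Du=-i\epsilon A^\dagger a$ with the required incoming wave is thus
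$$u=\hat u-i\epsilon O^\dagger\xi,\qquad \hat u(x)=\phi(x)+i\int_0^\infty dx'\,\phi(x_<)\phi_+(x_>)F(x').\tag{2.8}$$
Its regularity follows from Hardy's inequalities and appendix A. It has $S_\ell=1-2t$, where $t=\int\phi F=\langle A\phi,a\rangle$.

We shall use one flux identity twice. Suppose that $z$ is regular, that $z\to it\phi_+$ at infinity, and that $Dz=-i\epsilon(A^\dagger a-g)$, with $g\in L^2$ compactly supported. Taking $X\to\infty$ in $\mathrm{Im}\langle\kappa_Xz,Dz\rangle$ gives
$$|t|^2=\mathrm{Re}\big[\langle z,g\rangle-\langle Az,a\rangle\big].\tag{2.9}$$

Define $N$ by $Na=-A(u-\phi)$. It is bounded at fixed $\epsilon$ and $\ell$, because $\omega\Pi$ is. Equation (2.9) with $z=u-\phi$ gives $\mathrm{Re}\langle a,Na\rangle=|\langle A\phi,a\rangle|^2$. Hence
$$N=|A\phi\rangle\langle A\phi|+i\mathbb W,$$
with $\mathbb W$ Hermitian, which is the structure found in Refs. [7, 8].

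Equation (2.5) is equivalent to $a=Au$, that is, to $(1+N)a=A\phi$. This has a unique solution, since $\mathrm{Re}\,N\geqslant0$. The solution obeys $\|a\|^2+|t|^2=\mathrm{Re}\,t$, so that
$$P_\ell=1-|S_\ell|^2\leqslant\min(1,4y_\ell),\qquad |1-S_\ell|\leqslant2y_\ell .\tag{2.10}$$

## 3 Exponentiation of the transition probabilities

We will prove the following. Fix $s$, $\gamma$, $\Omega>0$ and $\beta_{\max}$. As $\alpha_{\rm rad}\to0$,
$$\boxed{\;S_\ell-e^{-2y_\ell}\to0,\qquad P_\ell(\Omega)-2e^{-2y_\ell}\sinh 2y_\ell(\Omega)\to0\;}\tag{3.1}$$
uniformly over all $\ell$, and over all velocities with $\epsilon\leqslant1$ and $\beta\leqslant\beta_{\max}$.

Moreover, if $\epsilon\to0$ and $\lambda\to\lambda_0<\infty$ with $(s,\lambda_0)\ne(0,0)$, then
$$\frac{y_\ell(\Omega)}{\beta}\to\frac12\int_{x_0<x<1/\Omega}\frac{\gamma(1/x)\,dx}{\sqrt{Q_0}},\qquad Q_0=1+\frac sx-\frac{\lambda_0^2}{x^2}.\tag{3.2}$$
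Here $x_0=\big(\sqrt{s^2+4\lambda_0^2}-s\big)/2$ is the classical distance of closest approach.

### 3.1 The limiting regimes

To prove uniformity, it suffices to establish Eq. (3.1) along any sequence on which $\alpha_{\rm rad}\to0$ and $\epsilon$, $\beta$, $\lambda$ converge, with $\lambda\to\infty$ allowed.

Appendix B shows that $y_\ell\leqslant C\beta(1+\lambda)/\lambda^2$. If $\lambda\to\infty$, or if $\epsilon$ has a positive limit, then $y_\ell\to0$ and Eq. (3.1) follows from Eq. (2.10). We may thus assume $\epsilon\to0$ and $\lambda\to\lambda_0<\infty$.

We cut out the turning point and the far region, using
$$\chi=\kappa_X-\chi_\delta,\qquad \chi_\delta=\kappa\big((x-x_0)/\delta\big),$$
with $X$ large and in particular $X>1/\omega_0$. There are two cases:

* *Generic case*, $(s,\lambda_0)\neq(0,0)$. We keep $\delta$ small and fixed along the sequence.
* *Marginal case*, $s=\lambda_0=0$. We set $\delta=\lambda\sqrt{\ln(1/\lambda)}$, so that $\delta$, $\lambda/\delta$ and $\epsilon/\delta$ all tend to zero.

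The symbol $o(1)$ refers to the limit along the sequence. The symbol $\approx$ means that the difference vanishes when this limit is followed by $X\to\infty$ and, in the generic case, $\delta\to0$.

### 3.2 A local comparison problem

Let $\Gamma(x)=\chi(x)\gamma(1/x)$, and let $\psi$ be the regular solution of
$$(D+i\epsilon\beta\Gamma)\psi=0,\qquad \psi\to(S_{\rm loc}\phi_+-\phi_-)/2i .\tag{3.3}$$
By variation of constants, $\psi=(c_+\phi_+-c_-\phi_-)/2i$ with $c_\pm'=-i\beta\Gamma\phi_\mp\psi$. Regularity requires $c_+=c_-$ for $x\leqslant x_0+\delta$.

The current $j=\epsilon\,\mathrm{Im}(\psi^*\psi')=(|c_+|^2-|c_-|^2)/4$ obeys $j(0)=0$ and $j'=-\beta\Gamma|\psi|^2$. Hence $j\leqslant0$, and $\rho\equiv c_+/c_-$ satisfies $|\rho|\leqslant1$. With
$$\tau(x)=\frac\beta2\int_0^x\Gamma|\phi_+|^2,\qquad\tau_\infty=\tau(\infty),$$
the equations for $c_\pm$ become
$$\rho'=-2\tau'\rho+\tfrac12\beta\Gamma(\phi_-^2+\phi_+^2\rho^2),\qquad(\ln c_-)'=\tau'-\tfrac12\beta\Gamma\phi_+^2\rho .\tag{3.4}$$

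For $x\geqslant x_0+\delta/2$, the Liouville–Green theorem [12] gives
$$\phi_\pm=Q^{-1/4}e^{\pm i\vartheta}[1+\mathcal O(\epsilon/x)],\qquad \epsilon\phi'_\pm=\pm i\sqrt Q\,\phi_\pm[1+\mathcal O(\epsilon/x)],\tag{3.5}$$
where $\epsilon\vartheta'=\sqrt Q$. The implied constants may depend on $\delta$ in the generic case, but not in the marginal one.

The total variation of $\Gamma$ is $\mathcal O(1/\delta)$. For any bounded $h$ with $h'=\mathcal O(1/x)$, one integration by parts therefore gives
$$\int_0^x\Gamma\phi_\pm^2\,h=\mathcal O(\epsilon/\delta)=o(1),\tag{3.6}$$
uniformly in $x$. Since $\rho'$ and $\tau'$ are $\mathcal O(1/x)$, this removes the oscillating terms from the integrated form of Eqs. (3.4). Using $c_-(\infty)=1$, we obtain
$$\rho=e^{-2\tau}+o(1),\qquad c_-=e^{\tau-\tau_\infty}[1+o(1)],\qquad S_{\rm loc}=e^{-2\tau_\infty}+o(1).\tag{3.7}$$

### 3.3 Comparison with the non-local equation

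We need three sets of estimates.

First, for $f=\phi$, $\psi$ or $\hat u$, and for large $Y$, appendix B gives
$$\|\kappa_Yf\|\leqslant CY^{1/2},\qquad\|(O-1)\kappa_Yf\|\leqslant C\epsilon Y^{1/2},\qquad\|\omega\Pi O(1-\kappa_Y)f\|\leqslant CY^{-1/2}.\tag{3.8}$$

Second, for $f=\phi$ or $\psi$, and any bounded $q$ with finitely many discontinuities, appendix C gives
$$\|q(\omega)O\chi f-q(1/x)\chi f\|=o(1),\qquad\|\gamma(\omega)O\chi f-\Gamma f\|=o(1).\tag{3.9}$$
This is the Franck–Condon principle: a boson emitted at separation $r$ carries energy $\Delta\alpha/r$.

Third, appendix D gives
$$\|A\chi_\delta\phi\|^2\leqslant\beta B,\qquad\|A\chi_\delta\psi\|^2\leqslant\beta e^{-2\tau_\infty}B,\tag{3.10}$$
where $B\approx0$ in the generic case and $B=\mathcal O(\delta/\lambda)$ in the marginal case.

In the marginal case $2\tau_\infty=\beta[\ln(1/\delta)+\mathcal O(1)]$, so $\beta e^{-2\tau_\infty}\leqslant C/\ln(1/\delta)$ and $\beta e^{-2\tau_\infty}B\to0$. In both cases, Eqs. (3.8) and (3.10) thus imply $\|A(1-\chi)\psi\|\approx0$.

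We now apply the flux identity (2.9) to $z=u-\psi$, with $a=Au$ and $g=\beta\Gamma\psi$:
$$\|Az\|^2+\tfrac14|S_\ell-S_{\rm loc}|^2=\mathrm{Re}\big[\beta\langle z,\Gamma\psi\rangle-\langle Az,A\chi\psi\rangle\big]-\mathrm{Re}\langle Az,A(1-\chi)\psi\rangle .\tag{3.11}$$
To estimate the square bracket, we set $\hat z=\hat u-\psi$, choose $Y\geqslant2X$, and split
$$z=\kappa_Y\hat z+(1-\kappa_Y)\hat z-i\epsilon O^\dagger\xi .$$
Note that $\epsilon\|\Gamma\psi\|=\mathcal O(\epsilon\delta^{-1/2})=o(1)$. The three pieces contribute as follows.

* The first gives $\beta\langle\kappa_Y\hat z,\Gamma\psi\rangle-\beta\langle O\kappa_Y\hat z,\gamma(\omega)O\chi\psi\rangle$. This is $o(1)$ by Eqs. (3.8) and (3.9).
* The second does not overlap with $\Gamma$. Since $\gamma\leqslant\omega$ on the range of $\Pi$, it contributes at most $\beta\|\omega\Pi O(1-\kappa_Y)\hat z\|\,\|\Pi O\chi\psi\|\leqslant C(X/Y)^{1/2}$.
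* The third contributes at most $C\epsilon(1+\|\Gamma\psi\|)=o(1)$, by Eqs. (2.7) and (3.9) and $\|a\|\leqslant1/2$.

The bracket does not depend on $Y$, so it is $o(1)$. The last term of Eq. (3.11) is at most $\frac12\|Az\|^2+\frac12\|A(1-\chi)\psi\|^2$. We conclude that
$$S_\ell\approx e^{-2\tau_\infty},\qquad\|Au-A\chi\psi\|\approx0 .\tag{3.12}$$

### 3.4 The exponent and the spectrum

Equations (3.9) and (3.6) give $\|A\chi\phi\|^2/\beta=\frac12\int\chi\Gamma|\phi_+|^2+o(1)$. This differs from $\tau_\infty/\beta$ by the contribution of the interval $[x_0+\delta,x_0+2\delta]$, which is $\approx0$ in the generic case and bounded in the marginal case. The rest of $A\phi$ is controlled by Eqs. (3.8) and (3.10).

In the generic case, it follows that $y_\ell/\beta\approx\tau_\infty/\beta$. In the marginal case, $y_\ell/\tau_\infty\to1$, because $B/\ln(1/\delta)\to0$. In both cases $e^{-2y_\ell}\approx e^{-2\tau_\infty}$, which proves the first relation in Eq. (3.1).

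Next we use Eq. (3.9) with the bounded function $q=\sqrt\gamma\,\theta(\Omega-\omega)$. For bounded $q$, the piece $\chi_\delta\phi$ is negligible in the marginal case too, since $\|\chi_\delta\phi\|^2\leqslant2\delta$ by appendix D. Equations (3.6), (3.7) and (3.12) then give
$$y_\ell-y_\ell(\Omega)\approx\beta\int_{1/\Omega}^\infty\Gamma\phi^2\approx\tau_\infty-\tau(1/\Omega),\tag{3.13}$$
$$P_\ell-P_\ell(\Omega)\approx4\beta\int_{1/\Omega}^\infty\Gamma|\psi|^2\approx4e^{-2\tau_\infty}\int_{1/\Omega}^\infty\tau'\cosh2\tau .$$
Since $P_\ell\approx1-e^{-4\tau_\infty}$, we find $P_\ell(\Omega)\approx2e^{-2\tau_\infty}\sinh2\tau(1/\Omega)$.

This is a continuous function of the bounded quantities $e^{-2\tau_\infty}$ and $\tau_\infty-\tau(1/\Omega)$. We may replace them by $e^{-2y_\ell}$ and $y_\ell-y_\ell(\Omega)$, which proves the second relation in Eq. (3.1).

Finally, $y_\ell(\Omega)/\beta$ is independent of $\alpha_{\rm rad}$, so we may evaluate it at $\beta=1$. In the generic case we have shown that $y_\ell(\Omega)\approx\tau(1/\Omega)$. Inserting Eq. (3.5) proves Eq. (3.2).

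## 4 Bound-state formation cross-sections for specific interactions

The formulae of this section hold in the limit $\epsilon\to0$ at fixed $\beta$. Partial-wave formulae also assume fixed $\lambda_0$, with $(s,\lambda_0)\neq(0,0)$. We set $\zeta_{S,B}=\alpha_{S,B}/v_{\rm rel}$ and $\Delta\zeta=\zeta_B-\zeta_S$, so that $\beta=2\alpha_{\rm rad}\Delta\zeta$.

### 4.1 Sum over levels and partial waves

For a massless boson and $\Omega\geqslant\omega_0$, Eq. (3.2) gives
$$y_\ell(\Omega)=\frac\beta2\,\eta_\ell(\Omega),\qquad\eta_\ell(\Omega)=\mathrm{arccosh}\frac{\zeta_S+2\Delta\zeta/\Omega}{\sqrt{\zeta_S^2+(\ell+1/2)^2}},\tag{4.1}$$
with $\eta_\ell=0$ if the argument is below 1.

Consider first the kernel generated by capture alone, $\omega_0=1$. Then
$$P_\ell=1-e^{-2\beta\eta_\ell(1)},$$
which is non-zero for $\ell<\ell_{\max}=2\sqrt{\zeta_B\Delta\zeta}$.

Appendix E shows that $P_\ell\leqslant\min(1,C\lambda^{-3})$, so the sum over $\ell$ becomes an integral by dominated convergence. We change variable to $t=\tanh\eta_\ell(1)=\sqrt{\ell_{\max}^2-\ell^2}/(\zeta_B+\Delta\zeta)$, and obtain
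$$\boxed{\;\sigma_{\rm BSF}=\sigma_{\rm geo}\,\frac{2}{\varrho^2}\int_0^\varrho dt\;t\left[1-\Big(\frac{1-t}{1+t}\Big)^{\beta}\right]\;}\tag{4.2}$$
where
$$\sigma_{\rm geo}=\frac{4\pi\alpha_B\Delta\alpha}{\mu^2v_{\rm rel}^4},\qquad\varrho=\frac{2\sqrt{\alpha_B\Delta\alpha}}{\alpha_B+\Delta\alpha}.$$

At large $\beta$, Eq. (4.2) tends to $\sigma_{\rm geo}$. This is the classical cross-section for reaching the radius $\Delta\alpha/\mathcal E$, inside which an emission leaves the pair bound.

The term linear in $\beta$ is
$$\sigma_{\rm BSF}^{\rm LO}=\frac{2\beta\,\sigma_{\rm geo}}{\varrho^2}\big[\varrho-(1-\varrho^2)\,\mathrm{artanh}\,\varrho\big].\tag{4.3}$$
For $\alpha_S\ne0$, Eq. (3.2) and appendix E bound $y_\ell/\beta$ uniformly, so Eq. (4.3) is also the low-velocity limit of the full leading-order sum. The resummation thus changes $\sigma_{\rm BSF}v_{\rm rel}\propto v_{\rm rel}^{-4}$ into $v_{\rm rel}^{-3}$.

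Capture into levels up to $n$ corresponds to $\Omega=1+\zeta_B^2/n^2$. By Eq. (3.1), the leading-order spectrum, averaged over neighbouring levels, is multiplied by
$$e^{-2y_\ell}\cosh\big[2y_\ell(\Omega)\big].\tag{4.4}$$
This factor favours shallow levels, because most pairs radiate on their way in before they reach small separations.

### 4.2 Scalar emission

Reference [9] expresses the resummed cross-sections through
$$w_\ell-i\tilde w_\ell=\langle A\phi,(1+i\mathbb W)^{-1}A\phi\rangle=\frac{1-S_\ell}{1+S_\ell}.$$
Equation (3.1) evaluates these quantities in the weak-coupling limit:
$$w_\ell=\tanh y_\ell,\qquad\tilde w_\ell=0 .\tag{4.5}$$
Dropping $\mathbb W$ would give $w_\ell=y_\ell$. At large $y_\ell$, that approximation underestimates the capture probability by a factor $y_\ell/4$. For $\alpha_S=0$, it also overestimates the induced elastic partial-wave cross-section by a factor of 4.

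For $\alpha_S=0$ and small $\ell/\zeta_B$, Eq. (4.1) reduces to $y_\ell\simeq\alpha_{\rm rad}\zeta_B\ln(4\zeta_B/\ell)$. The coefficient of the logarithm agrees with the Kramers-like formula of Ref. [8]. In this case $\varrho=1$, and Eq. (4.2) becomes
$$\frac{\sigma_{\rm BSF}}{\sigma_{\rm geo}}=2\beta\int_0^\infty\frac{e^{-2\beta\eta}\,d\eta}{\cosh^2\eta}=2\beta^2\Big[\Psi\Big(\frac{\beta+1}2\Big)-\Psi\Big(\frac\beta2\Big)\Big]-2\beta,\tag{4.6}$$
where $\Psi$ is the digamma function.

### 4.3 Vector emission

Consider a fundamental and an antifundamental of $SU(N_c)$, captured from the adjoint into the singlet. Then $\alpha_B=(N_c^2-1)\alpha/(2N_c)$, $\alpha_S=-\alpha/(2N_c)$ and $C_R=1/(2N_c)$. Equation (4.2) applies with
$$\beta=\frac{N_c^2\alpha^4}{12\,v_{\rm rel}},\qquad\sigma_{\rm geo}=\frac{\pi(N_c^2-1)\alpha^2}{\mu^2v_{\rm rel}^4},\qquad\varrho=\frac{2N_c\sqrt{N_c^2-1}}{2N_c^2-1}.\tag{4.7}$$
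These refer to an adjoint pair; the average over colours adds a factor $1-1/N_c^2$. Equation (4.3) becomes
$$\sigma^{\rm LO}_{\rm BSF}v_{\rm rel}=\frac{\pi\alpha^6}{12\mu^2v_{\rm rel}^4}\Big[N_c(2N_c^2-1)\sqrt{N_c^2-1}-\mathrm{arccosh}\,N_c\Big].\tag{4.8}$$
This derives the power $v_{\rm rel}^{-4}$ that was fitted numerically in Ref. [5], together with its coefficient.

### 4.4 Bremsstrahlung vs bound-state formation

The vertex (2.1) also produces continuum states of $H_B$, at the same order in $\beta$. Including them down to $\omega_0<1$, Eqs. (3.1) and (4.1) give the capture probability
$$P_\ell(1)=e^{-\beta[\eta_\ell(\omega_0)-\eta_\ell(1)]}\,\big[1-e^{-2\beta\eta_\ell(1)}\big].\tag{4.9}$$
The first factor is the probability of reaching the capture region without radiating.

For $\alpha_S\leqslant0$ we have $Q_0\leqslant1$. Equation (3.2) then gives $\eta_\ell(\omega_0)-\eta_\ell(1)\geqslant\ln(1/\omega_0)$ for every $\ell<\ell_{\max}$, so that
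$$\sigma_{\rm BSF}(\omega_0)\leqslant\omega_0^{\,\beta}\;\sigma_{\rm BSF}(\omega_0=1).\tag{4.10}$$
For $\beta\gtrsim1$, direct capture therefore depends strongly on the infrared cutoff. A kernel built from bound states alone is complete only when the continuum is closed, as for an emitted scalar heavier than $\mathcal E$.

## 5 Discussion

At weak coupling, the apparent violation of unitarity in BSF comes from keeping only the first term of an exponential. The leading-order sums $y_\ell(\Omega)$ determine the elastic amplitude, the capture probability and the population of levels through Eq. (3.1), and no matrix has to be inverted.

Two limitations should be kept in mind. First, Eq. (3.1) is a limit at bounded $\beta$, and we have not derived a rate of convergence. The bound on $\beta$ is arbitrary, so the result extends far beyond the velocity at which the leading order violates unitarity. It does not cover $v_{\rm rel}\to0$ at fixed coupling.

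Second, the result concerns Eq. (2.5). As in Refs. [8, 9], this equation contains only the absorptive part of the radiative self-energy. It also assumes Coulomb potentials with fixed couplings, a single emission and no thermal bath. An application to freeze-out would have to add Bose enhancement, ionisation, and the later capture of pairs that first underwent bremsstrahlung.

# Appendices

## A Bounds on the emission vertex

Let $T=\epsilon^2[-\partial_x^2+l(l+1)/x^2]$ be the kinetic operator in a channel of angular momentum $l$. Positivity and Hardy's inequality give
$$\epsilon\|f'\|\leqslant\|T^{1/2}f\|,\qquad\epsilon(l+\tfrac12)\|f/x\|\leqslant\|T^{1/2}f\|.\tag{A.1}$$

In the final channels $\omega=1-T+(1+s)/x$. If $\xi$ lies in the range of $\Pi$, then $\langle\xi,\omega\xi\rangle\geqslant0$, and hence
$$\|T^{1/2}\xi\|^2\leqslant\|\xi\|^2+\frac{2(1+s)}{\epsilon}\|\xi\|\,\|T^{1/2}\xi\|.$$
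Thus $\epsilon\|T^{1/2}\xi\|\leqslant C\|\xi\|$. Since $|\nu|\leqslant2l+1$, Eq. (A.1) yields
$$\epsilon^2\|\xi'\|+\epsilon^2(1+|\nu|)\|\xi/x\|\leqslant C\|\xi\|.$$
This bounds every term of $O^\dagger\xi$ and $xM^\dagger\xi$, and proves the first part of Eq. (2.7).

The three-dimensional wavefunction corresponding to $\xi$ lies in the domain $H^2(\mathbb R^3)$ of $H_B$. Therefore $O^\dagger\xi$ corresponds to an element of $H^1(\mathbb R^3)$, and is regular. For $f$ in the domain of $D$, Eq. (2.4) then gives
$$\langle\omega\xi,Of\rangle=\langle O^\dagger\xi,Df\rangle+\langle xM^\dagger\xi,f/x\rangle,$$
which proves the second part.

Since $\gamma\leqslant\omega\leqslant\omega^2/\omega_0$ on the range of $\Pi$, we also have
$$\|Af\|^2\leqslant C\beta\,\big(\|f/x\|+\|Df\|\big)\,\min\big(\|f\|,\ \|f/x\|+\|Df\|\big).\tag{A.2}$$

## B A virial estimate

We use a standard multiplier argument [13]. Let $f$ be regular, with $Df=-i\epsilon F$, and define $e=\epsilon^2|f'|^2+Q|f|^2$. Then $e'=Q'|f|^2+2\epsilon\,\mathrm{Im}(f'^*F)$, and
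$$\Big(\frac{x\,e}{x+R}\Big)'=\frac{R\epsilon^2|f'|^2+(R-s)|f|^2+(2x+R)L^2|f|^2/x^2}{(x+R)^2}+\frac{2\epsilon x\,\mathrm{Im}(f'^*F)}{x+R}.$$
We integrate this for $R\geqslant1+2|s|$. There is no boundary term at the origin, because $e$ is integrable there. For $f=\phi,\psi,\hat u$ we have $e(\infty)\leqslant1$, because the outgoing amplitude has modulus at most 1.

The last term vanishes for $\phi$. For $\psi$ it equals $-2\beta\Gamma jx/(x+R)\geqslant0$. For $\hat u$ its integral is at most $2\|\epsilon\hat u'/(x+R)\|\,\|xF\|$ in modulus, and $\|xF\|\leqslant C$, so it can be absorbed into the first term at the cost of a constant. In all three cases,
$$\int_0^\infty\frac{R\,dx}{(x+R)^2}\Big[\epsilon^2|f'|^2+\Big(1+\frac{L^2}{x^2}\Big)|f|^2\Big]\leqslant C .\tag{B.1}$$

Setting $R=Y$ gives
$$\|\kappa_Yf\|^2+\|T^{1/2}\kappa_Yf\|^2\leqslant CY,\qquad \|(1-\kappa_Y)f/x\|+\|D(1-\kappa_Y)f\|\leqslant CY^{-1/2}.$$
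Together with Eqs. (A.1) and (2.7), these prove Eq. (3.8).

Choosing instead $Y=1+2|s|+\lambda$ and using Eq. (A.1), we find $\|\phi/x\|^2\leqslant C(1+\lambda)/\lambda^2$. Equation (A.2) then gives the bound on $y_\ell$ used in Sec. 3.1.

## C The Franck–Condon limit

Let $f=\phi$ or $\psi$, and let $h$ be a fixed smooth function with compact support in $(x_0,\infty)$. On that support, $f$ and $\epsilon f'$ are bounded and $Df=\mathcal O(\epsilon)$. Equation (2.3) thus gives $\|(\omega-1/x)hf\|=\mathcal O(\epsilon)$. Replacing $h$ with $h/(1/x\pm i)$, we obtain
$$\|q(\omega)hf-q(1/x)hf\|\to0\tag{C.1}$$
for $q(\omega)=(\omega\pm i)^{-1}$. By iteration, Eq. (C.1) holds for polynomials in these two functions. By the Stone–Weierstrass theorem, it holds for all continuous $q$ that vanish at infinity.

Now let $q$ be bounded, with finitely many discontinuities. Choose a continuous, compactly supported $p$ with $0\leqslant p\leqslant1$, which vanishes near the discontinuities and makes $\|[1-p(1/x)]hf\|$ uniformly small. This is possible because $f$ is bounded. Equation (C.1) holds for $p$ and for $qp$. The first of these makes $\|[1-p(\omega)]hf\|$ equally small in the limit, and the second then gives Eq. (C.1) for $q$.

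Equation (3.5) shows that $\|(O-1)\chi f\|=o(1)$, so the first relation in Eq. (3.9) follows. In the marginal case, where $\chi$ is not fixed, we first discard the region $x<\delta_1$, with $\delta_1$ fixed. Its contribution is $\mathcal O(\delta_1^{1/2})$, which can be made arbitrarily small.

For the second relation, note that $\gamma(\omega)-\omega\Pi$ is bounded, so only $\omega\Pi$ remains to be treated. Both $D(\chi f)$ and $(M-1/x)\chi f$ are pointwise $\mathcal O(\epsilon/x)$, and have norm $\mathcal O(\epsilon\delta^{-1/2})$. Equation (2.4) gives
$$\omega\Pi O\chi f=\Pi(\chi f/x)+o(1).$$
In the generic case, Eq. (C.1) with $h=\chi/x$ completes the proof.

In the marginal case, split $\chi$ into a fixed function and a piece $\chi_1$ supported in $[\delta,1/(2\omega_0)]$. We must show that $\|(1-\Pi)\chi_1f/x\|\to0$. Set $g_t=e^{-t/x}\chi_1f/x$. The vector $e^{t\omega}(1-\Pi)g_t$ vanishes as $t\to\infty$, and integrating its $t$-derivative gives
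$$\|(1-\Pi)g_0\|\leqslant\int_0^\infty dt\;e^{t\omega_0}\|(\omega-1/x)g_t\|.$$
By Eqs. (2.3) and (3.5), $e^{t\omega_0}|(\omega-1/x)g_t|\leqslant C\epsilon x^{-2}e^{-t/(4x)}$. The norm of this function on $x\geqslant\delta$ is at most $C\epsilon(t+\delta)^{-3/2}$. The integral is therefore $\mathcal O(\epsilon\delta^{-1/2})=o(1)$, which proves Eq. (3.9).

## D The turning point and the origin

We first prove Eq. (3.10) for $\phi$. With $e$ as in appendix B,
$$e'=Q'\phi^2,\qquad x\,e(x)=\int_0^xdx'\,\Big[\epsilon^2\phi'^2+\Big(1+\frac{L^2}{x'^2}\Big)\phi^2\Big].\tag{D.1}$$

**Turning point, $x_0>0$.** For $x>x_0$, Eq. (3.5) gives $e\to\sqrt{Q_0}$, which vanishes as $x\to x_0$. If $\lambda_0>0$, the second identity bounds $\int_0^x\phi^2/x'^2$ by $xe/L^2$. If $\lambda_0=0$, then $s<0$, and the first identity bounds it by $e/|s|$. Thus $\|\chi_\delta\phi/x\|\approx0$. Since $\|D\chi_\delta\phi\|=o(1)$, Eq. (A.2) gives $B\approx0$.

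**Head-on collision, $\lambda_0=0$ and $s>0$.** Set $x=t^2$ and $\phi=t^{1/2}g(t)$. Then
$$\epsilon^2g''+Ug=0,\qquad U=4s+4t^2-\frac{\Lambda^2}{t^2},\qquad\Lambda^2=4L^2+\tfrac34\epsilon^2 .$$
The function $\epsilon^2g'^2+Ug^2$ vanishes at $t=0$ and has derivative $U'g^2\geqslant2\Lambda^2g^2/t^3$. It is bounded at $t=1$ by Eq. (3.5). It is therefore bounded on $[0,1]$, and $\Lambda^2\int_0^1g^2dt/t^3\leqslant C$.

Let $x_1=\Lambda^2/(2s)$, which tends to zero and obeys $\epsilon^2\leqslant Cx_1$. Since $U\geqslant2s$ for $x\geqslant x_1$, we obtain
$$|\phi|\leqslant Cx^{1/4},\quad\epsilon|\phi'|\leqslant Cx^{-1/4}\quad(x_1\leqslant x\leqslant1),\qquad\int_0^{4x_1}\frac{\phi^2}{x^2}\,dx\leqslant Cx_1^{-1/2}.$$

Now split $\chi_\delta\phi$ into pieces $f_d=(\chi_d-\chi_{d/2})\phi$, with $d=\delta,\delta/2,\dots$, and a last piece $f_d=\chi_d\phi$ with $x_1\leqslant d<2x_1$. Every piece satisfies
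$$\|f_d\|\leqslant Cd^{3/4},\qquad\|f_d/x\|+\|Df_d\|\leqslant Cd^{-1/4}.$$
Equation (A.2) gives $\|Af_d\|\leqslant C\beta^{1/2}d^{1/4}$. Summing the geometric series, we find $B=\mathcal O(\delta^{1/2})$.

**Marginal case.** Here $Q'\geqslant0$, so $e\leqslant e(\infty)=1$. Equation (D.1) gives $\|\chi_\delta\phi\|^2\leqslant2\delta$, and bounds $\|T^{1/2}\chi_\delta\phi\|$ and $\|D\chi_\delta\phi\|$ by $C\delta^{1/2}$. By Eq. (A.1), $\|\chi_\delta\phi/x\|\leqslant C\delta^{1/2}/\lambda$. Equation (A.2) then gives $B=\mathcal O(\delta/\lambda)$.

**The bound for $\psi$.** For $x\leqslant x_0+\delta$ we have $\psi=m\phi$, with $m=e^{-\tau_\infty}[1+o(1)]$. Hence
$$\chi_\delta\psi=m\chi_{\delta/2}\phi+(\chi_\delta-\chi_{\delta/2})\psi,$$
and the first term has just been bounded. The second is supported in $I=[x_0+\delta/2,x_0+2\delta]$, where $|c_\pm|=\mathcal O(|m|)$. By Eqs. (3.5) and (A.2), the squared norm of its image under $A$ is at most a constant times
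$$\beta|m|^2\Big[\int_I\frac{dx}{x\sqrt Q}+o(1)\Big].$$
The integral is $\mathcal O(\delta^{1/2})$ in the generic case and bounded in the marginal case. This proves Eq. (3.10).

## E High partial waves

Let $\lambda\geqslant10$. Since $D\phi=0$, Eq. (2.4) gives
$$y_\ell\leqslant C\beta\|\omega^2\Pi O\phi\|^2\leqslant C\beta\|\omega M\phi\|^2.$$
Using $D\phi=0$ again to eliminate higher derivatives,
$$|\omega M\phi|\leqslant Cx^{-2}(1+\lambda/x)^2\big(|\phi|+\epsilon|\phi'|\big).\tag{E.1}$$

Define $I_j=\int\phi^2x^{-j}dx$. Appendix B gives $I_2\leqslant C/\lambda$, and integrating $e'=Q'\phi^2$ gives $2L^2I_3=1+sI_2$. Next, multiply the identity $\epsilon^2(\phi^2)'''+4Q(\phi^2)'+2Q'\phi^2=0$ by $x^{-j}$ and integrate. For $1\leqslant j\leqslant7$, this yields Kramers' recursion,
$$(j+1)\big[4\lambda^2-\epsilon^2(j+1)^2\big]I_{j+3}=4jI_{j+1}+(4j+2)\,s\,I_{j+2}.$$
Hence $I_j\leqslant C\lambda^{1-j}$ for $2\leqslant j\leqslant10$.

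Since $\epsilon^2\phi'^2=Q\phi^2+\frac12\epsilon^2(\phi^2)''$, the same bound holds for $\int\epsilon^2\phi'^2x^{-j}dx$ with $2\leqslant j\leqslant8$. Equation (E.1) now gives $y_\ell\leqslant C\beta\lambda^{-3}$, and Eq. (2.10) gives the bound on $P_\ell$ used in Sec. 4.1.
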